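\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Gradient replicator systems and their exact rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how replicator systems with a symmetric interaction matrix approach
equilibrium, for one or several agents, in continuous and in discrete time.
The classical general estimate for the distance from the limit is
$O(t^{-1/2})$. We prove that every trajectory either converges exponentially
or has the form $v(t)=p+a/t+o(1/t)$ with $a\neq 0$. No concavity or
nondegeneracy is assumed, and the limit $p$ need not be stable or isolated.
The Lyapunov function approaches its limit exponentially, like $t^{-2}$, or
like $t^{-3}$, and we compute the constants. The result extends to the
commutator flow on projectors of any rank. It fails for interactions of three
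agents at a time.

\noindent \textbf{keywords}: replicator dynamics, selection equation,
gradient dynamical systems, Lyapunov functions, rate of convergence,
multi-agent interaction.
\end{abstract}

\section{Introduction}

The replicator equation with a symmetric matrix is Fisher's model of selection
at one locus. It also describes learning by agents with a common payoff, and
it serves as an algorithm for quadratic optimization \cite{hs,bo}. Mean
fitness increases along its trajectories, and each trajectory converges. In
this article we determine how fast.

Let the types $1,\dots ,n$ be divided into blocks $B_1,\dots ,B_k$, one for
each agent. The phase space is
\begin{equation*}
\mathcal S=\Big\{v\in \mathbb R^n_+:\ \sum_{i\in B_\alpha }v_i=1,\ \alpha
=1,\dots ,k\Big\}.
\end{equation*}
For a real symmetric matrix $A$ and $i\in B_\alpha $ put
\begin{equation*}
\Psi =\tfrac12\,v\cdot Av,\quad f=Av,\quad \bar f_\alpha =\sum_{l\in B_\alpha
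}v_lf_l,\quad g_i=f_i-\bar f_\alpha ,\quad V=\sum_{l=1}^nv_lg_l^2 .
\end{equation*}
We consider the flow
\begin{equation}
dv_i/dt=h_\alpha v_ig_i  \label{C}
\end{equation}
with constants $h_\alpha >0$, and the iteration $v(t+1)=v(t)^+$, where
\begin{equation}
v_i^+=v_i\,\varphi _\alpha (f_i)/Z_\alpha ,\qquad Z_\alpha =\sum_{l\in
B_\alpha }v_l\varphi _\alpha (f_l),  \label{D}
\end{equation}
with $\varphi _\alpha \in C^2(\mathbb R)$ and $\varphi _\alpha '>0$. The
classical selection map has $k=1$ and $\varphi (f)=f$. For (\ref{D}) we always
assume the following ascent condition. Lemma 1 verifies it for the usual
models.

\medskip \noindent (H) On a neighbourhood in $\mathcal S$ of the closure of the
trajectory, $\varphi _\alpha (f_i)\geq 0$, $Z_\alpha >0$ and $\Psi (v^+)-\Psi
(v)\geq cV(v)$ for some $c>0$. \medskip

The flow (\ref{C}) is a gradient flow for Shahshahani's metric \cite{sh}. For
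one agent with $h_1=1$, Prykarpatsky and Gafiychuk \cite{pg} wrote it as
\begin{equation}
dP/dt=[[D,P],P],\qquad P_{ij}=(v_iv_j)^{1/2},\quad D=\tfrac12\,\mathrm{diag}
(Av).  \label{P}
\end{equation}
They obtained the Lyapunov function from this form and proposed a multi-agent
version on projectors of higher rank. They gave no rate of convergence.

Convergence to a single point was proved by Lyubich, Maistrovskii and
Ol'khovskii \cite{lmo}, Akin and Hofbauer \cite{ah}, and Losert and Akin
\cite{la}; see \cite{mpp} for two agents. For the selection map, \cite{lmo}
also gives a rate (see \cite{ly,bo}). It is exponential when every type that
disappears is strictly disadvantaged at the limit, and it is $O(t^{-1/2})$ in
general. To our knowledge this general estimate has not been improved. The
local rates for Bregman methods in \cite{az} assume a second order sufficient
condition, which makes the limit isolated and stable. The theorem of Kurdyka,
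Mostowski and Parusi\'nski \cite{kmp} gives a limiting direction for the flow
in the coordinates $\sqrt{v_i}$. In those coordinates, however, the distance
from the limit can really be of order $t^{-1/2}$, and that direction does not
determine the rate for the surviving types.

We show that every trajectory which does not converge exponentially satisfies
\begin{equation}
v(t)=p+\frac at+o\Big(\frac1t\Big),\qquad a\neq 0,  \label{main}
\end{equation}
and that $\Psi (p)-\Psi (v(t))$ is then asymptotic to a positive multiple of
$t^{-2}$ or of $t^{-3}$. The full result is Statement 2 in Section 5.

Section 2 reproves the classical estimates in the present generality. The
remaining difficulty is a slow drift along the set of equilibria. Section 3
reduces this drift to a system of Toda type. Section 4 treats that system by a
maximum principle for a specially chosen norm.

\section{Vector field analysis}

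\textbf{Lemma 1.} Condition (H) holds in each of the following cases.

(i) $\varphi _\alpha (f)=f$, the entries of $A$ are nonnegative, and either all
$\bar f_\alpha $ are positive on $\mathcal S$, or $k=1$ and $\Psi (v(0))>0$.

(ii) $\varphi _\alpha (f)=e^{\eta _\alpha f}$ or $1+\eta _\alpha f$, and the
$\eta _\alpha >0$ are small enough.

\medskip Proof. (i) This is the inequality of Baum and Eagon \cite{be} with a
remainder. Put $r_i=f_i/\bar f_\alpha $. Jensen's inequality with the weights
$A_{ij}v_iv_j/(2\Psi )$ gives
\begin{equation*}
\Psi (v^+)-\Psi (v)\geq \Psi (v)\log \frac{\Psi (v^+)}{\Psi (v)}\geq
\sum_\alpha \bar f_\alpha \sum_{i\in B_\alpha }v_i(r_i\log r_i-r_i+1).
\end{equation*}
Where the $\bar f_\alpha $ are bounded away from zero, the $r_i$ are bounded
and the right side is at least $cV$. For $k=1$ the quantity $\bar f=2\Psi $
does not decrease along the trajectory.

(ii) Let $d=v^+-v$, and let $V_\alpha $ be the part of $V$ coming from
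$B_\alpha $. The sum $\sum_{B_\alpha }f_id_i$ is the covariance of $f$ and
$\varphi _\alpha (f)/Z_\alpha $, so it is at least $c\eta _\alpha V_\alpha $.
Also $\sum_{B_\alpha }d_i^2\leq C\eta _\alpha ^2V_\alpha $. The constants are
uniform for small $\eta _\alpha $, and $\Psi (v^+)-\Psi (v)=f\cdot
d+\frac12d\cdot Ad$. $\square $

\medskip The support of $v(t)$ is eventually constant. We delete the other
types and shift time, so that \emph{from now on all $v_i(t)$ are positive}.
Constants may depend on the trajectory. In discrete time, $\partial F$ means
$F(t+1)-F(t)$, and an integral along the trajectory over $[t_1,t_2)$ means a
sum. In continuous time $\partial =d/dt$.

Taylor's formula gives $Z_\alpha =\varphi _\alpha (\bar f_\alpha )+O(V)$. Hence
both systems satisfy
\begin{equation}
\partial v_i=v_i\big(h_\alpha (v)g_i+O(g_i^2+V)\big),\qquad \partial \Psi \geq
cV,  \label{field}
\end{equation}
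where for (\ref{D}) $h_\alpha (v)=\varphi _\alpha '(\bar f_\alpha )/Z_\alpha $
is a positive $C^1$ function. Moreover
\begin{equation}
|\partial \sqrt{v_i}|\leq C\sqrt V,\qquad V(t)\leq C\int_t^{t+1}V.
\label{speed}
\end{equation}
The second inequality is trivial for (\ref{D}). For (\ref{C}) it follows from
$|dV/dt|\leq CV$.

The next two lemmas follow the method of \cite{lmo}.

\medskip \textbf{Lemma 2.} Let $Q(y,x)$ be a polynomial of degree at most two
on $\mathbb R^d\times \mathbb R^m_+$. Write $Q_j$ for its derivative in $x_j$,
and put $\mathcal R=|\nabla _yQ|^2+\sum_jx_jQ_j^2$. Near any point $z^0$ of
this set,
\begin{equation*}
|Q-Q(z^0)|^{3/2}\leq C\mathcal R .
\end{equation*}
If no $j$ has $x_j^0=Q_j(z^0)=0$, the exponent $3/2$ can be replaced by $1$.

\medskip Proof. We may assume $\mathcal R(z^0)=0$. For $z=(y,x)$ near $z^0$ let
$S=\{j:x_j\geq |Q_j(z)|\}$. The linear equations
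\begin{equation*}
\nabla _yQ=0,\qquad Q_j=0\ \ (j\in S),\qquad x_j=0\ \ (j\notin S)
\end{equation*}
define an affine space which contains $z^0$ and on which $Q$ is constant. Their
residuals at $z$ are at most $\mathcal R^{1/3}$. There are finitely many sets
$S$, so this space contains a point $\bar z$ with $|z-\bar z|\leq C\mathcal
R^{1/3}$. Expanding $Q$ at $z$ gives
\begin{equation*}
|Q(\bar z)-Q(z)|\leq \sum_{j\notin S}x_j|Q_j|+C\mathcal R^{2/3},
\end{equation*}
and $x_j|Q_j|\leq (x_jQ_j^2)^{2/3}$ for $j\notin S$. Under the additional
hypothesis the residuals are $O(\mathcal R^{1/2})$, and $x_j=O(\mathcal R)$ for
$j\notin S$. $\square $

\medskip \textbf{Lemma 3.} The trajectory converges to a point $p$. Every type
belongs to one of the sets
\begin{equation*}
I=\{i:p_i>0=g_i(p)\},\quad J=\{i:p_i=0=g_i(p)\},\quad K=\{i:p_i=0>g_i(p)\},
\end{equation*}
and $v_K$ decays exponentially. With $w=v-p$ and $E=\Psi (p)-\Psi (v)$,
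\begin{equation}
\begin{gathered}
V+\int_t^\infty V\leq CE=O(t^{-2}),\qquad \int_t^\infty \sqrt V=O(t^{-1/2}),\\
w=O(t^{-1/2}),\qquad v_J=O(t^{-1}).
\end{gathered}  \label{old}
\end{equation}
If $J=\emptyset $, then $w$ and $E$ decay exponentially.

\medskip Proof. Near any point of $\mathcal S$, eliminate in each block a
coordinate $v_o$ which is positive at that point. The partial derivatives of
$\Psi $ become $g_i-g_o$, so $\mathcal R\leq CV$. Cover the limit set of the
trajectory by finitely many of the neighbourhoods from Lemma 2. For $E=\lim
\Psi -\Psi $ and large $t$ we get $\partial E\leq -cV\leq -c'E^{3/2}$. Hence
$E=O(t^{-2})$, and (\ref{field}), (\ref{speed}) give the first estimate.

By the Cauchy--Schwarz inequality, $\int_t^{2t}\sqrt V=O(t^{-1/2})$. Summing
over dyadic intervals gives the second estimate. By (\ref{speed}), each
$\sqrt{v_i}$ converges with error $O(t^{-1/2})$, which gives the other two.

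Clearly $V(p)=0$. If $p_i=0$ and $g_i(p)>0$, then $v_i$ would eventually
increase, which is impossible. If $g_i(p)<0$, then $v_i$ decays exponentially.
For (\ref{D}) both claims hold because $v_i^+/v_i\rightarrow \varphi _\alpha
(f_i(p))/\varphi _\alpha (\bar f_\alpha (p))$. Finally, if $J=\emptyset $,
Lemma 2 gives $E\leq CV$. Then $E$, $V$ and $w$ decay exponentially. $\square $

\section{Spectral properties}

Put $h_i=h_\alpha (p)$ for $i\in B_\alpha $. Let $T$ be the space of vectors
whose sum over each block is zero, and let $T_I\subset T$ consist of those
supported in $I$. Define
\begin{equation*}
(Lz)_i=(Az)_i-\sum_{l\in B_\alpha }p_l(Az)_l,\qquad \langle z,z'\rangle
=\sum_{i\in I}\frac{z_iz_i'}{h_ip_i},\qquad \Vert z\Vert ^2=\langle z,z\rangle .
\end{equation*}
Direct expansion gives
\begin{equation}
g(v)=g(p)+Lw+O(|w|^2+|v_K|).  \label{g}
\end{equation}
On $T_I$, the linearization of (\ref{field}) is the operator
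$(Mz)_i=h_ip_i(Lz)_i$. It is self-adjoint, since $\langle Mz,z'\rangle =z'\cdot
Az$. Its kernel is the \emph{neutral space}
\begin{equation*}
\mathcal N=\{z\in T_I:(Lz)_I=0\}.
\end{equation*}

\textbf{Lemma 4.} For the iteration (\ref{D}) there is $c>0$ such that $\Vert
d\Vert ^2+\frac12d\cdot Ad\geq c\Vert d\Vert ^2$ on $T_I$.

\medskip Proof. Let $z$ be an eigenvector of $M$ with eigenvalue $\lambda \neq
0$, and take $v=p+\epsilon z$. Then $V\geq c\epsilon ^2$ for small $\epsilon $,
and
\begin{equation*}
\Psi (v^+)-\Psi (v)=\epsilon ^2\lambda ^2(1+\lambda /2)\Vert z\Vert
^2+O(\epsilon ^3).
\end{equation*}
By (H), all eigenvalues of $M$ exceed $-2$. $\square $

\medskip We now derive the equations of motion along $\mathcal N$. Let $\pi w$
be the orthogonal projection of $w_I$ onto $\mathcal N$. For $j\in J$ define
$b_j\in \mathcal N$ by
\begin{equation*}
\langle b_j,z\rangle =h_j(Lz)_j,\qquad z\in \mathcal N.
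\end{equation*}
The errors will be measured by
\begin{equation*}
\varepsilon (t)=t^{-2}+\sup_{\tau \geq t-2}\big(\sqrt{V(\tau
)}+t^{-1/2}|w(\tau )|\big).
\end{equation*}
By (\ref{old}), $\varepsilon =O(1/t)$ and $|w|^2=O(\varepsilon )$.

The linear map $w\mapsto w-\pi w$ on $T$ vanishes on $\mathcal N$, which is the
kernel of $w\mapsto (w_J,w_K,(Lw)_I)$. So the first map factors through the
second. By (\ref{g}) and $g_I=O(\sqrt V)$, there is a constant matrix $R$ with
\begin{equation}
w=\pi w+Rv_J+O(\varepsilon ).  \label{split}
\end{equation}

For $z\in \mathcal N$ we have $z\cdot Ap=0$. The symmetry of $A$ then gives the
exact identity
\begin{equation}
\sum_{i\in I}z_ig_i(v)=z\cdot Aw=w\cdot Lz=\sum_{j\in J\cup K}v_j(Lz)_j .
\label{exact}
\end{equation}
Put $\sigma =\sum_Jv_jb_j/h_j$. From (\ref{exact}) and (\ref{field}),
\begin{equation*}
\sigma =O(\sqrt V+|v_K|),\qquad \partial (\pi w)=\sigma +O(|w|\sqrt
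V+V+|v_K|).
\end{equation*}
By (\ref{old}), the integral of the last error over $[t,\infty )$ is
$O(\varepsilon )$. Since $w\rightarrow 0$, the improper integral of $\sigma $
converges, and
\begin{equation}
\pi w(t)=-\int_t^\infty \sigma +O(\varepsilon ).  \label{tail}
\end{equation}

The following lemma turns both (\ref{C}) and (\ref{D}) into one system of
differential equations.

\medskip \textbf{Lemma 5.} There are positive $C^1$ functions $x_j\sim v_j/h_j$
$(j\in J)$ and a function $u$ with values in $\mathcal N$, defined for large
real $t$, such that $\pi w=u+O(\varepsilon )$ and
\begin{equation}
\frac{du}{dt}=\sum_{j\in J}x_jb_j,\qquad \frac{dx_j}{dt}=x_j\Big(\langle
b_j,u\rangle +\frac{e_j(t)}t\Big),\qquad u(t)\rightarrow 0,  \label{toda}
\end{equation}
with bounded $e_j$. If $t\varepsilon \rightarrow 0$ and $tv_J\rightarrow a_J$,
then $e_j\rightarrow h_j(LRa_J)_j$.

\medskip Proof. By (\ref{g}) and (\ref{split}),
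\begin{equation}
h_jg_j=\langle b_j,\pi w\rangle +h_j(LRv_J)_j+O(\varepsilon ),\qquad j\in J.
\label{gj}
\end{equation}
For (\ref{C}) it suffices to take $x_j=v_j/h_j$ and $u=-\int_t^\infty \sigma $.

For (\ref{D}), interpolate $v_j$ linearly and put, with ordinary integrals,
\begin{equation*}
x_j(t)=\frac1{h_j}\int_t^{t+1}v_j(\tau )\,d\tau ,\qquad u(t)=-\int_t^\infty
\sum_Jx_j(\tau )b_j\,d\tau .
\end{equation*}
Then $-u(t)$ is a sum of the terms $\sigma (l)$ with weights in $[0,1]$. The
weight is $0$ for $l\leq t-1$ and $1$ for $l\geq t+2$. Since $\sigma
=O(\varepsilon )$, (\ref{tail}) gives $u(t)=\pi w(m)+O(\varepsilon (t))$ for
integers $m$ with $|m-t|\leq 1$.

The logarithmic derivative of $x_j$ is a weighted mean of that of $v_j$ over
$[t,t+1]$. On $(m,m+1)$ the latter equals $h_jg_j(v(m))+O(|w(m)|^2+V(m))$, by
(\ref{field}). Now apply (\ref{gj}). $\square $

\section{Reduced system}

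In this section $\mathcal N$ is any nonzero Euclidean space, and $b_j$, $j\in
J$, is any finite family of vectors in it. We need a norm whose supporting
functionals at $z$ annihilate every $b_j$ that is nearly orthogonal to $z$. A
related induction over intersections of hyperplanes is used to bound products
of projections in \cite{adw,me}.

\medskip \textbf{Lemma 6.} There are a compact set $\Xi \subset \mathcal N$ and
$\delta >0$ with the following properties. The function $\nu (z)=\max_{\xi \in
\Xi }\langle \xi ,z\rangle $ satisfies $\Vert z\Vert \leq \nu (z)\leq
\sqrt2\Vert z\Vert $. If $\xi \in \Xi $ \emph{supports} $z\neq 0$, that is,
$\langle \xi ,z\rangle =\nu (z)$, then for each $j$
\begin{equation}
\text{either}\quad \langle \xi ,b_j\rangle =0\quad \text{or}\quad \langle \xi
,b_j\rangle \langle z,b_j\rangle \geq \delta \Vert z\Vert .  \label{sign}
\end{equation}

Proof. Call any intersection of spaces $b_j^\perp $, including $\mathcal N$
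itself, a flat. Write $z_F$ for the projection of $z$ onto a flat $F$. Choose
$\theta \in (0,1]$ such that $\Vert (b_j)_F\Vert \geq \theta \Vert b_j\Vert $
whenever $(b_j)_F\neq 0$. Choose numbers
\begin{equation*}
0=\eta _0<\eta _1<\dots <\eta _{\dim \mathcal N}\leq 1,\qquad \eta _r\leq
\theta ^2\eta _{r+1}/16 .
\end{equation*}
Let $\Xi $ be the union, over the nonzero flats $F$, of the spheres in $F$ of
radius $\sqrt{1+\eta _r}$, where $r$ is the codimension of $F$. The bounds on
$\nu $ are immediate.

Suppose that $\xi $ lies on the sphere of $F$ and supports $z$. Then $\xi
=\sqrt{1+\eta _r}\,z_F/\Vert z_F\Vert $. Since $\nu (z)\geq \Vert z\Vert $, we
have $\Vert z-z_F\Vert \leq \sqrt{\eta _r}\Vert z_F\Vert $.

If $\langle \xi ,b_j\rangle \neq 0$, then $F'=F\cap b_j^\perp $ has codimension
$r+1$. Maximality gives $(1+\eta _{r+1})\Vert z_{F'}\Vert ^2\leq (1+\eta
_r)\Vert z_F\Vert ^2$. Hence $\Vert z_F-z_{F'}\Vert \geq \frac12\sqrt{\eta
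_{r+1}}\Vert z_F\Vert $, and
\begin{equation*}
|\langle z_F,b_j\rangle |=\Vert (b_j)_F\Vert \,\Vert z_F-z_{F'}\Vert \geq
\tfrac\theta 2\sqrt{\eta _{r+1}}\,\Vert b_j\Vert \,\Vert z_F\Vert \geq
2|\langle z-z_F,b_j\rangle |.
\end{equation*}
Therefore $\langle \xi ,b_j\rangle \langle z,b_j\rangle \geq \langle
z_F,b_j\rangle ^2/(2\Vert z_F\Vert )\geq \theta ^2\eta _1\Vert b_j\Vert ^2\Vert
z_F\Vert /8$. It remains to note that $\Vert z_F\Vert \geq \Vert z\Vert
/\sqrt2$. $\square $

\medskip For a given $\xi $ we write $\beta _j=\langle \xi ,b_j\rangle $. In the
second case of (\ref{sign}), both $|\beta _j|$ and $|\langle z,b_j\rangle
|/\Vert z\Vert $ are bounded below by a fixed positive constant.

\medskip \textbf{Statement 1.} Let $u$ and $x_j>0$ satisfy (\ref{toda}).

(i) If the $e_j$ are bounded, then $u=O(1/t)$.

(ii) If the $e_j$ converge, then $tu(t)$ converges to a vector $z^*$. Put
\begin{equation*}
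\rho _j(z)=2+\lim e_j+\langle b_j,z\rangle .
\end{equation*}
If $\langle b_j,z^*\rangle <0$ for all $j$, then $z^*$ is the point of least
norm in the polyhedron $\{z:\rho _j(z)\leq 0\text{ for all }j\}$.

\medskip Proof of (i). We use a barrier of Keller--Osserman type. Fix an
initial time $t_0>0$ and take a large $\Lambda \geq t_0\nu (u(t_0))$. Suppose
that $\nu (u)-\Lambda /t$ is positive somewhere on $[t_0,\infty )$. It tends to
zero, so it has a positive maximum at some $t>t_0$. Let $\xi $ support $u(t)$.
The function $\langle \xi ,u(\tau )\rangle -\Lambda /\tau $ also has a maximum
at $\tau =t$. Thus
\begin{equation*}
\sum_jx_j\beta _j=\langle \xi ,\dot u\rangle =-\Lambda /t^2,\qquad \langle \xi
,\ddot u\rangle \leq 2\Lambda /t^3 .
\end{equation*}
On the other hand, $\Vert u(t)\Vert \geq \Lambda /(\sqrt2\,t)$. For large
$\Lambda $, (\ref{sign}) gives
\begin{equation*}
\langle \xi ,\ddot u\rangle =\sum_jx_j\beta _j\Big(\langle b_j,u\rangle
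+\frac{e_j}t\Big)\geq \frac{c\Lambda }t\sum_jx_j|\beta _j|\geq \frac{c\Lambda
^2}{t^3},
\end{equation*}
with $c>0$ independent of $\Lambda $. This is a contradiction once $\Lambda
>2/c$.

\medskip Proof of (ii). Put $s=\log t$, $q=tu$ and $Y_j=t^2x_j$. A prime now
denotes $d/ds$. By (i), $q$ is bounded, and
\begin{equation}
q'-q=\sum_jY_jb_j,\qquad Y_j'=Y_j\big(\rho _j(q)+o(1)\big).  \label{resc}
\end{equation}
If $Q$ is a primitive of $q$, then
\begin{equation}
\log Y_j=s\rho _j(Q/s)+o(s).  \label{logY}
\end{equation}

\emph{Step 1: the candidate limit.} Call $z$ balanced if, for every $\xi \in
\mathcal N$, the maximum of $\rho _j(z)$ over the indices with $\beta _j\neq 0$
is attained at an index with $\beta _j>0$ whenever this maximum is positive.
(This resembles Kohlberg's criterion for the nucleolus \cite{ko}.)

Let $z^0=\lim Q(s_n)/s_n$, with $s_n\rightarrow \infty $, be a cluster point of
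the bounded function $Q/s$. Then $z^0$ is balanced. Otherwise, by (\ref{logY}),
some $\xi $ would give $\langle \xi ,q'-q\rangle =\sum Y_j\beta _j\rightarrow
-\infty $ uniformly on $[s_n,s_n+1]$. This is impossible for bounded $q$.

Let $J_+=\{j:\rho _j(z^0)>0\}$. Define $z^*$ as the point of least norm in
\begin{equation*}
\{z:\ \rho _j(z)=\rho _j(z^0)\text{ for }j\in J_+,\quad \rho _j(z)\leq 0\text{
for }j\notin J_+\},
\end{equation*}
and write $\rho _j^*=\rho _j(z^*)$. Being balanced depends only on the positive
parts of the $\rho _j$, so $z^*$ is balanced. The multiplier rule gives real
numbers $y_j$ with
\begin{equation}
z^*=-\sum_jy_jb_j,\qquad y_j\geq 0\ \text{ and }\ y_j\rho _j^*=0\ \text{ for
}j\notin J_+ .  \label{kkt}
\end{equation}
If all $\langle b_j,z^*\rangle $ are negative, the definition of balance with
$\xi =z^*$ shows that $J_+$ is empty. So it only remains to prove that
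$q\rightarrow z^*$.

\emph{Step 2: convergence in the mean.} The function $U=Q-sz^*$ satisfies
\begin{equation*}
U''-U'=\sum_j(Y_j-y_j)b_j,\qquad \log Y_j=s\rho _j^*+\langle b_j,U\rangle
+o(s).
\end{equation*}
Fix $\epsilon >0$. Suppose that $s$ is large, that $\nu (U(s))\geq \epsilon s$,
and that $\xi $ supports $U(s)$. By (\ref{sign}) there is $c=c(\epsilon )>0$
such that
\begin{equation*}
Y_j\geq e^{(\rho _j^*+c)s}\ \text{ if }\beta _j>0,\qquad Y_j\leq e^{(\rho
_j^*-c)s}\ \text{ if }\beta _j<0 .
\end{equation*}
If $\beta _j\neq 0$ for some $j\in J_+$, then a positive term dominates the sum
$\sum (Y_j-y_j)\beta _j$, because $z^*$ is balanced. Otherwise, by (\ref{kkt}),
the terms with $\beta _j>0$ are nonnegative, and those with $\beta _j<0$ are at
least $-Ce^{-cs}$. In both cases
\begin{equation}
\langle \xi ,U''-U'\rangle \geq -\epsilon /2,  \label{sub}
\end{equation}
provided that $s\geq s_0(\epsilon )\geq 1$.

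For $\eta >0$, the function $\nu (U)-\epsilon s-\eta s^2$ attains its maximum on
$[s_0,\infty )$, since $U=O(s)$. A positive maximum at $s>s_0$ would give
$\langle \xi ,U''-U'\rangle \leq 2\eta -\epsilon -2\eta s\leq -\epsilon $ for a
supporting $\xi $, contrary to (\ref{sub}). Letting $\eta \rightarrow 0$ we get
$\nu (U(s))\leq \epsilon s+\nu (U(s_0))$. Thus $U=o(s)$, and
\begin{equation}
Y_j=\exp \big(s\rho _j^*+o(s)\big).  \label{expo}
\end{equation}

\emph{Step 3: pointwise convergence.} Suppose that $\mu =\limsup \nu (q-z^*)$ is
positive. Fix $\xi $ supporting a cluster point of $q-z^*$ at which $\nu =\mu
$. Then $\psi =\langle \xi ,q-z^*\rangle $ has upper limit $\mu $. This $\xi $
supports every cluster point of $q-z^*$ along which $\psi \rightarrow \mu $. By
(\ref{sign}) and compactness, there are $\eta ,c>0$ such that for large $s$
\begin{equation}
\psi (s)\geq \mu -\eta \ \text{ and }\ \beta _j\neq 0\quad \Longrightarrow
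\quad \beta _j\langle b_j,q(s)-z^*\rangle \geq c .  \label{near}
\end{equation}

As in Omori's maximum principle, there are $s_n\rightarrow \infty $ with
\begin{equation*}
\psi (s_n)\rightarrow \mu ,\qquad \psi '(s_n)\rightarrow 0,\qquad \limsup \psi
''(s_n)\leq 0 .
\end{equation*}
To find them, take $\tau _n\rightarrow \infty $ with $\psi (\tau _n)\rightarrow
\mu $, and put $\epsilon _n=1/n+\sup_{s\geq \tau _n-1}\psi (s)-\psi (\tau _n)$.
Then $\epsilon _n\rightarrow 0$, and $\psi (s)-\epsilon _n(s-\tau _n)^2$ has an
interior maximum point $s_n$ on $[\tau _n-1,\tau _n+1]$.

Let $\kappa $ be the largest of $0$ and the numbers $\rho _j^*$ with $\beta
_j\neq 0$. By (\ref{resc}),
\begin{equation*}
\sum_jY_j\beta _j\big(\rho _j^*-\kappa +\langle b_j,q-z^*\rangle
+o(1)\big)=\psi ''-\psi '-\kappa \big(\psi '-\langle \xi ,q\rangle \big).
\end{equation*}
At $s_n$ the right side is at most $C\kappa +o(1)$. Consider the terms on the
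left with $\beta _j\neq 0$. Those with $\rho _j^*=\kappa $ are at least
$cY_j/2$, by (\ref{near}). The others are $O(e^{(\kappa -c')s_n})$ for some
$c'>0$, by (\ref{expo}). If $\kappa >0$, then (\ref{expo}) makes the left side
tend to $+\infty $. Hence $\kappa =0$, and
\begin{equation}
Y_j(s_n)\rightarrow 0\quad \text{whenever }\beta _j\neq 0 .  \label{zero}
\end{equation}

Put $\chi =\langle \xi ,q\rangle =\psi +\langle \xi ,z^*\rangle $. Since $\chi
'-\chi =\sum Y_j\beta _j$, we get $\chi (s_n)\rightarrow 0$. Thus $\langle \xi
,z^*\rangle =-\mu $ and $\chi =\psi -\mu $. Now (\ref{kkt}) gives $\sum
y_j\beta _j=\mu >0$, while $\beta _j=0$ on $J_+$. So the set
\begin{equation*}
J^0=\{j:\beta _j>0,\ \rho _j^*=0\}
\end{equation*}
is not empty.

By (\ref{expo}), (\ref{resc}) and (\ref{near}), there is $s_0$ beyond which two
things hold. First, $\chi '\leq \chi +\sum_{J^0}Y_j\beta _j+\eta /4$. Second,
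$Y_j'>0$ for $j\in J^0$ wherever $\chi \geq -\eta $. Take $n$ so large that
$s_n>s_0$, $\chi (s_n)>-\eta $ and $\sum_{J^0}Y_j(s_n)\beta _j\leq \eta /4$.

Suppose that $\chi =-\eta $ somewhere in $[s_0,s_n)$, and let $\tau $ be the
last such time. The $Y_j$ with $j\in J^0$ increase on $[\tau ,s_n]$, so $\chi
'(\tau )\leq -\eta /2$. This is impossible, because $\chi >-\eta $ on $(\tau
,s_n]$. Therefore $\chi >-\eta $ on all of $[s_0,s_n]$. It follows that
$Y_j(s_n)\geq Y_j(s_0)>0$ for $j\in J^0$ and all large $n$, contrary to
(\ref{zero}). So $\mu =0$. $\square $

\section{Lyapunov function}

Lemma 5, Statement 1(i) and (\ref{split}) already give
\begin{equation}
w=O(1/t).  \label{new}
\end{equation}
(If $\mathcal N=0$, then $u=0$ and Statement 1 is not needed, here or below.)
To use Statement 1(ii) we must show that $tv_J$ converges. This follows from a
second, almost monotone function,
\begin{equation*}
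G(t)=-t^2E+t\sum_{j\in J}v_j/h_j ,
\end{equation*}
which is bounded by (\ref{old}).

\medskip \textbf{Lemma 7.} The vector $tv_J$ converges, and $V=o(t^{-2})$.

\medskip Proof. By (\ref{new}), $g_i=O(1/t)$ on $I\cup J$. Hence (\ref{field})
gives
\begin{equation}
\partial v_i=h_ip_ig_i+O(t^{-2})\ \ (i\in I),\qquad \partial
v_j=v_j\big(h_jg_j+O(t^{-2})\big)\ \ (j\in J).  \label{inc}
\end{equation}
We claim that for large $t$
\begin{equation}
\partial \Psi \geq \sum_Jh_jv_jg_j^2+c|g_I|^2-Ct^{-4}.  \label{dpsi}
\end{equation}
For (\ref{C}) this is clear. For (\ref{D}), write $\partial v=d+O(t^{-2})$ with
$d\in T_I$. Then
\begin{align*}
\partial \Psi &=g\cdot \partial v+\tfrac12\partial v\cdot A\,\partial v\\
&=\sum_Jh_jv_jg_j^2+\Vert d\Vert ^2+\tfrac12d\cdot Ad+O(t^{-2}\Vert d\Vert
+t^{-4}),
\end{align*}
and Lemma 4 gives the claim.

Since $\Psi $ is quadratic,
\begin{equation}
-2E=w\cdot \big(g(v)+g(p)\big)=\sum_Jv_jg_j+\sum_Iw_ig_i+O(|v_K|).
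\label{trap}
\end{equation}
In both kinds of time,
\begin{equation*}
\partial G\geq -2tE+t^2\partial \Psi +\sum_Jv_j/h_j+t\sum_Jv_jg_j-Ct^{-2}.
\end{equation*}
Insert (\ref{dpsi}) and (\ref{trap}). The term $t\sum_Iw_ig_i$ is $O(|g_I|)$ and
is absorbed by Young's inequality. We obtain
\begin{equation}
\partial G\geq \sum_J\frac{v_j}{h_j}(1+th_jg_j)^2+ct^2|g_I|^2-Ct^{-2}.
\label{dG}
\end{equation}
In particular $\int^\infty t^2|g_I|^2<\infty $. Since $V=O(|g_I|^2+t^{-3})$,
(\ref{speed}) gives $V=o(t^{-2})$.

Now put
\begin{equation*}
\mathcal D=\sum_Jtv_j(1+th_jg_j)^2+t^2|g_I|^2+1/t .
\end{equation*}
By (\ref{dG}), $\partial (G-C_1/t)\geq c\mathcal D/t$ for a large constant $C_1$.
So $G$ has a limit $G_\infty $, and $H=G_\infty -G+C_1/t$ is positive and
decreasing.

On $\{W\in T:W_K=0,\ W_J\geq 0\}$ consider the quadratic function
\begin{equation*}
\Phi (W)=\tfrac12W\cdot AW+\sum_JW_j/h_j .
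\end{equation*}
Eliminate one coordinate $o\in I$ in each block. Take the other coordinates in
$I$ as $y$, and those in $J$ as $x$. Let $W(t)$ be the point with the same
coordinates $y,x$ as $tw(t)$. It is bounded, and both $W-tw$ and $\Phi (W)-G$
are exponentially small.

By (\ref{g}), the partial derivatives of $\Phi $ at $W(t)$ are
$t(g_i-g_o)+O(1/t)$ for $i\in I$, and $t(g_j-g_o)+1/h_j+O(1/t)$ for $j\in J$.
Thus $\mathcal R(W(t))\leq C\mathcal D$. Apply Lemma 2 on a finite cover of the
cluster set of $W(t)$, where $\Phi =G_\infty $. This gives $H^{3/2}\leq
C\mathcal D$ for large $t$. By concavity of the fourth root,
\begin{equation*}
-\partial (H^{1/4})\geq \tfrac14H^{-3/4}(-\partial H)\geq c\sqrt{\mathcal D}/t .
\end{equation*}
Therefore $\sqrt{\mathcal D}/t$ is integrable. Finally, by (\ref{inc}),
\begin{equation*}
\partial (tv_j)=v_j(1+th_jg_j)+O(t^{-2})=O(\sqrt{\mathcal D}/t),\qquad j\in J,
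\end{equation*}
so $tv_j$ converges. $\square $

\medskip We can now prove the main result.

\medskip \textbf{Statement 2.} Let $A$ be any real symmetric matrix. Let $v(t)$
be a trajectory with positive coordinates of (\ref{C}), or of (\ref{D}) under
(H). Let $p$ be its limit, $J=\{j:p_j=g_j(p)=0\}$ and $E(t)=\Psi (p)-\Psi
(v(t))$.

If $J$ is empty, then $v(t)-p$ and $E(t)$ decay exponentially. Otherwise
\begin{equation*}
v(t)=p+a/t+o(1/t)\qquad \text{with }a\neq 0,
\end{equation*}
and $v_j(t)=t^{-\gamma _j+o(1)}$ for $j\in J$, where $\gamma _j=-h_j(La)_j\geq
1$. Exactly one of the following then holds.

(a) $a_J\neq 0$, and $E(t)\sim \big(\frac12\sum_Ja_j/h_j\big)\,t^{-2}$.

(b) $a_J=0$, and $E(t)\sim \Vert a\Vert ^2\,t^{-3}$. In this case $a$ is the
point of least norm in the polyhedron
\begin{equation}
\{z\in \mathcal N:\ h_j(Lz)_j\leq -2\ \text{ for all }j\in J\}.  \label{poly}
\end{equation}

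Proof. The case $J=\emptyset $ is part of Lemma 3. Let $J\neq \emptyset $. By
Lemma 7 and (\ref{new}), $tv_J$ has a limit $a_J$ and $t\varepsilon \rightarrow
0$. By Lemma 5 and Statement 1(ii), $t\pi w\rightarrow z^*$. So (\ref{split})
gives $tw\rightarrow a=z^*+Ra_J$.

By (\ref{g}) and (\ref{inc}), $\partial \log v_j=(-\gamma _j+o(1))/t$. Hence
$v_j=t^{-\gamma _j+o(1)}$. Since $v_j=O(1/t)$, we have $\gamma _j\geq 1$, with
equality if $a_j>0$. In particular $a\neq 0$. Since $tg_I\rightarrow 0$,
(\ref{trap}) gives
\begin{equation}
2t^2E\rightarrow \sum_Ja_j\gamma _j/h_j=\sum_Ja_j/h_j .  \label{gap}
\end{equation}
This proves (a).

Let $a_J=0$. Then $a=z^*$, $e_j\rightarrow 0$ and $\langle b_j,a\rangle =-\gamma
_j<0$. By Statement 1(ii), $a$ is the point of least norm in (\ref{poly}). In
particular all $\gamma _j\geq 2$. Take the scalar product of the first equation
in (\ref{resc}) with $a$ and integrate. This gives
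\begin{equation*}
\int_s^{s+1}\sum_J\gamma _jY_j\rightarrow \Vert a\Vert ^2 .
\end{equation*}
If $\gamma _j>2$, then $Y_j\rightarrow 0$. If $\gamma _j=2$, then
$Y_j'/Y_j\rightarrow 0$. So the integrand itself tends to $\Vert a\Vert ^2$,
which means that
\begin{equation*}
\sum_Jv_jg_j\sim -\Vert a\Vert ^2t^{-3}.
\end{equation*}

Next, (\ref{field}) gives $\partial (\frac12\Vert w_I\Vert
^2)=\sum_Iw_ig_i+O(|w|^2\sqrt V+V)$. By (\ref{old}), (\ref{new}) and
(\ref{gap}), the integral of this error over $[t,\infty )$ is $o(t^{-2})$.
Integrating (\ref{trap}), we find
\begin{equation*}
2\int_t^\infty E=\frac{\Vert a\Vert ^2}{2t^2}+\frac{\Vert a\Vert
^2}{2t^2}+o(t^{-2}).
\end{equation*}
Since $E$ is monotone, $E(t)$ lies between its averages over $[t,(1+\epsilon
)t]$ and $[(1-\epsilon )t,t]$. Letting $t\rightarrow \infty $ and then $\epsilon
\rightarrow 0$ gives $t^3E\rightarrow \Vert a\Vert ^2$. $\square $

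\medskip Both cases occur for (\ref{C}) with $h_\alpha =1$. For one agent and
$A=\mathrm{diag}(0,-1)$ we have $\dot v_2=-v_2^2(1-v_2)$. So $v_2\sim 1/t$ and
$E\sim 1/(2t^2)$, which is case (a).

For case (b), take two agents with states $(1-x,x)$ and $(\frac12-y,\frac12+y)$,
and let $\Psi =\frac12v_2(v_4-v_3)=xy$. Then
\begin{equation*}
\dot x=x(1-x)y,\qquad \dot y=(\tfrac14-y^2)x .
\end{equation*}
The curve $(1-x)^2=1-4y^2$ is invariant. On its branch $y<0$ we get $y\sim
-2/t$, $x\sim 8/t^2$ and $E\sim 16/t^3$. This agrees with (\ref{poly}), which
gives $a=(0,0,2,-2)$ and $\Vert a\Vert ^2=16$.

\section{Multi-agent replicator systems}

Statement 2 covers any number of agents with pairwise common payoffs. The
multi-agent system of \cite{pg} is of a different kind. Its agents are mutually
orthogonal projectors $P_1,\dots ,P_m$ of rank one, and
\begin{equation*}
dP_\alpha /dt=[[D_\alpha ,P_\alpha ],P_\alpha ]-\sum_{\beta \neq \alpha
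}(P_\alpha D_\alpha P_\beta +P_\beta D_\alpha P_\alpha ).
\end{equation*}
We treat it when the agents share one fitness, depending on the total
frequencies $d_i=P_{ii}$, where $P=\sum P_\alpha $. That is, $D_\alpha
=D=\frac12\mathrm{diag}(Ad)$ with $A$ symmetric. We make no claim for unequal
$D_\alpha $. Summing over $\alpha $ gives the commutator equation in (\ref{P}),
now for a projector of rank $m$.

Write $P=XX^{T}$, where the $n\times m$ matrix $X$ has orthonormal columns and
solves $\dot X=DX-X(X^{T}DX)$. For a set $S$ of $m$ rows put $\omega _S=(\det
X_S)^2$. The Cauchy--Binet formula gives $\sum_S\omega _S=1$ and $\sum_{S\ni
i}\omega _S=d_i$. Differentiating the determinant, we obtain
\begin{equation*}
\dot \omega _S=\omega _S\Big(\sum_{i\in S}(Ad)_i-d\cdot Ad\Big).
\end{equation*}
This is (\ref{C}) for one agent with the symmetric matrix $\tilde
A_{SS'}=\sum_{i\in S,\,j\in S'}A_{ij}$. Its potential is $\frac12d\cdot Ad$.

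Apply Statement 2 on the support of $\omega $. The growth rates are polynomials
in $d$. So if $J\neq \emptyset $, the inequalities $\gamma _j\geq 1$ rule out
$d(t)-d(\infty )=o(1/t)$. We have proved the following.

\medskip \textbf{Statement 3.} Let $A$ be symmetric. Let the orthogonal
projector $P(t)$, of any rank, solve $dP/dt=[[D,P],P]$ with
$D=\frac12\mathrm{diag}(Ad)$ and $d_i=P_{ii}$. Then either $d(t)$ converges
exponentially, or $d(t)=d(\infty )+a/t+o(1/t)$ with $a\neq 0$. In the second
case the distance of the Lyapunov function $\frac12d\cdot Ad$ from its limit is
asymptotic to a positive multiple of $t^{-2}$ or of $t^{-3}$.

\medskip Finally, the restriction to pairwise interactions cannot be dropped.
Take three agents with states $(1-x,x)$, $(\frac12-y,\frac12+y)$ and
$(\frac12-z,\frac12+z)$, and with the common payoff $\Psi =-xyz$. The replicator
equations are
\begin{equation*}
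\dot x=-x(1-x)yz,\qquad \dot y=-(\tfrac14-y^2)xz,\qquad \dot
z=-(\tfrac14-z^2)xy .
\end{equation*}
On the invariant curve $y=z>0$, $(1-x)^2=1-4y^2$ we have $\dot y\sim -y^3/2$.
Hence $y\sim t^{-1/2}$, $x\sim 2/t$ and $E\sim 2/t^2$. This trajectory satisfies
all the classical estimates (\ref{old}), but not (\ref{main}).

\end{document}
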